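# Finiteness properties of the asymptotically rigid mapping class group of an arbitrary planar tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois, Lonjou and Urech associate a group $\mathfrak{mod}(A)$ with every locally finite planar tree $A$. They determine its finiteness properties when all vertices but one have the same valence. For every infinite tree $A$ and every $n\ge2$, we give a combinatorial condition on $A$ that is necessary and sufficient for $\mathfrak{mod}(A)$ to be of type $F_n$. We also show that $\mathfrak{mod}(A)$ always has the same finiteness properties as its unbraided version.

## 1. Introduction

Let $A$ be an infinite locally finite planar tree. Thicken it to a surface $S$ with one puncture at each vertex, and cut $S$ into polygons, one for each vertex. The group $G=\mathfrak{mod}(A)$ consists of the isotopy classes of orientation-preserving homeomorphisms of $S$ that send all but finitely many polygons to polygons. Its image in the group of permutations of the punctures is denoted $\mathfrak{mod}_a(A)$.

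### Previous results

Let $A_{n,m}$ be the tree with one vertex of valence $m$ and all others of valence $n+1$. Extending work of Funar–Kapoudjian [FK] and Degenhardt [De], Genevois, Lonjou and Urech [GLU1] proved two theorems:

- the braided Higman–Thompson group $\mathfrak{mod}(A_{n,m})$, $n\ge2$, is of type $F_\infty$;
- the braided Houghton group, which has finite index in $\mathfrak{mod}(A_{1,m})$, is of type $F_{m-1}$ but not $FP_m$.

Bux obtained the second theorem independently; see [GLU1]. The sequels [GLU2, GLU3] treat subgroups, presentations and isomorphisms. The two theorems have analogues for other manifolds and for graphs [ABFPW, ABKL, HKUW], again modelled on the Higman–Thompson and Houghton groups. To my knowledge, no criterion was known for general trees, even for finite presentability.

The closest general results concern unbraided groups. Diagram groups over finite complexes with finitely many classes of paths are of type $F_\infty$ [Fa, GS]. Golan [Gol] recently studied finitely generated closed subgroups of Thompson's group $F$ with finitely many orbits of dyadic rationals. For these she proved that type $FP_2$, type $F_\infty$, and having finitely many orbits of pairs are equivalent.

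### New results

Fix a root $o\in A$. We use the following terms.

- A *cone* is an infinite subtree consisting of a vertex $v\neq o$ and all its descendants. Its *type* is its isomorphism class as a rooted planar tree. An isomorphism between two cones is unique if it exists.
- A *core* is a finite subtree $K\ni o$ whose complementary components are cones. Its number of vertices is $|K|$.
- A *gap* is a boundary component of $S$.

Consider the bijections $A\setminus K\to A\setminus K'$ between complements of cores that map components isomorphically to components and preserve their cyclic order. Identify two of them if they agree at all but finitely many vertices. They form a group $D$, which acts on the gaps and on the space of ends $\partial A$. The *index* $\operatorname{ind}=|K'|-|K|$ is a homomorphism $D\to\mathbb Z$. There is an exact sequence
$$1\to B_\infty\to G\to Q\to1,\qquad Q=\ker(\operatorname{ind}),$$
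where $B_\infty$ is the group of compactly supported braids.

**Definition.** The tree $A$ is *tame* if it has finitely many cone types and $D$ has finitely many orbits on pairs of gaps. An end is *active* if every cone containing it supports an element of $D$ of nonzero index. The set of active ends is denoted $Z$.

Here a cone *supports* $d$ if $d$ fixes all but finitely many vertices outside it. If $d\in D$ fixes an end $\xi$, it eventually translates the ray to $\xi$ outwards by an integer $\chi_\xi(d)$. When $A$ is tame and $Z$ is finite and nonempty, Lemma 3.1 gives unique nonzero rationals $c_\xi$ such that
$$\operatorname{ind}=\sum_{\xi\in Z}c_\xi\chi_\xi\quad\text{on the pointwise stabiliser of }Z.\tag{1}$$
The *sign* of $\xi$ is the sign of $c_\xi$.

**Theorem A.** *Let $A$ be any infinite locally finite planar tree.*

1. *If $A$ is not tame, then $\mathfrak{mod}(A)$ is not of type $FP_2$.*
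2. *Suppose that $A$ is tame and has exactly $N$ active ends, where $1\le N<\infty$, all of the same sign. Then $\mathfrak{mod}(A)$ is of type $F_{N-1}$ but not $FP_N$.*
3. *For every other tame tree, $\mathfrak{mod}(A)$ is of type $F_\infty$.*
4. *The group $\mathfrak{mod}(A)$ is finitely generated if and only if $Q$ is finitely generated and has finitely many orbits of cones.*

In (4), two cones are in the same orbit if some element of $Q$ agrees almost everywhere with the isomorphism between them. Parts (1)–(3) settle $F_n$ and $FP_n$ for all trees and all $n\ge2$. For trees that are not tame, part (4) only reduces finite generation to a question about $Q$.

**Theorem B.** *Theorem A also holds for $\mathfrak{mod}_a(A)$. Hence, for all $A$ and $n$, the following are equivalent: $\mathfrak{mod}(A)$ is $F_n$; $\mathfrak{mod}(A)$ is $FP_n$; $\mathfrak{mod}_a(A)$ is $F_n$; $\mathfrak{mod}_a(A)$ is $FP_n$.*

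**Corollary C.** *Suppose that $A$ has infinitely many ends and that its group $\Gamma$ of orientation-preserving planar automorphisms acts cocompactly. Let $\Pi\le\Gamma$ be generated by the stabilisers of gaps. If $\Gamma/\Pi$ is finite, then $\mathfrak{mod}(A)$ is of type $F_\infty$. Otherwise it is not of type $FP_2$.*

The theorems of [GLU1] are instances of Theorem A with a single cone type. Section 9 exhibits two new phenomena. Every finiteness length occurs for a tree whose ends form a Cantor set. Moreover, one abstract tree can give a group of type $F_\infty$ in one planar embedding and a group that is not finitely presented in another.

**Sources of ideas.** We start from the cube complex of [GLU1] and use one theorem on arc complexes from that paper. Adding redundant relations and then retracting is a device from diagram groups [Fa, GS]. Lemma 5.2 is a variant of the grounded complexes of Belk and Forrest [BF]. The treatment of mixed signs follows Bieri, Geoghegan and Kochloukova [BGK]. The condition on pairs parallels [Gol] and Cornulier's theorem on wreath products [C].

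## 2. Words, charts and states

We regard punctures as marked points. Isotopies fix the punctures but need not fix the boundary pointwise.

### Words and intervals

The part of $S$ over a cone of type $a$ is a copy of a model surface $S_a$, attached along a *base* arc. Let $\Delta_a$ be the compact disc formed by its root polygon and the finite branches at its root. Then
$$S_a=\Delta_a\cup S_{a_1}\cup\dots\cup S_{a_k},\qquad k\ge1.$$
Put $\sigma(a)=a_1\cdots a_k$, and let $\omega(a)\ge1$ be the number of punctures in $\Delta_a$.

*Expanding* a letter $a$ in a word of types replaces it by $\sigma(a)$. This operation has weight $\omega(a)$. Write $u\xrightarrow{m}u'$ if $u$ and $u'$ can be expanded to the same word with total weights $m_1$ and $m_2$, where $m=m_1-m_2$. We then call $u$ and $u'$ *equivalent*. Any two expansions of a word have a common refinement. Hence these relations can be composed or concatenated, which adds the labels, and reversed, which negates the label.

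An ordered pair of gaps $b,b'$ bounds an *interval* $I$, the clopen set of ends from $b$ to $b'$. If $b=b'$, it contains all ends. An interval can be tiled by consecutive cones, and any two tilings give equivalent words. A word equivalent to these *represents* $I$. A word is *legal* if it represents some interval. Subwords of legal words are legal.

Let $D_I$ consist of the elements of $D$ that fix $b,b'$ and are the identity near every end outside $I$. Comparing tilings gives
$$\operatorname{ind}(D_I)=\{m: u\xrightarrow{m}u\}\quad\text{whenever $u$ represents $I$}.\tag{2}$$
A finite nonempty set $P$ of gaps cuts $\partial A$ into intervals. Its pointwise stabiliser $D_P$ is the product of the corresponding groups $D_I$.

Two cyclically ordered tuples of gaps are in the same $D$-orbit exactly when corresponding intervals have equivalent words. Thus the following conditions are equivalent:

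- $D$ has finitely many orbits on pairs of gaps;
- there are finitely many equivalence classes of legal words;
- $D$ has finitely many orbits on $k$-tuples of gaps, for every $k$.

### Charts

Choose the embeddings $S_a\to S$ associated with the cones compatibly with the decompositions above, and call them *standard*.

For a nonempty word $u=a_1\cdots a_k$ and $q\ge0$, take a disc with $q$ punctures and $k+1$ disjoint boundary arcs. Call the first arc the base, and attach $S_{a_1},\dots,S_{a_k}$ to the others in order. Denote the result by $S(u,q)$. Thus $S_a\cong S(a,0)\cong S(\sigma(a),\omega(a))$.

A *chart* is an isotopy class of homeomorphisms from some $S(u,q)$ onto one side of a properly embedded arc in $S$. They must preserve orientation and punctures, send the base to that arc, and be standard on all but finitely many cone subsurfaces. The group $G$ acts on charts by composition. The ends contained in a chart form an interval represented by $u$.

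A *cone chart* is a chart with domain some $S_a$. Its restrictions to the surfaces $S_{a_i}$ are its *children*. All but finitely many of its descendants are standard.

A finite family of charts is *disjoint* if it has disjoint representatives. By the usual isotopy theorem for systems of arcs, such representatives are unique up to simultaneous isotopy; see [FM, §§1.2, 2.3]. A disjoint family is *complete* if it covers all ends. The closure of its complement is then a compact *central disc*. A gap is *visible* in the family if it meets this disc.

A *state* is a complete family of cone charts. Let $p(x)$ be the number of punctures in the central disc of a state $x$. Every disjoint family of cone charts can be completed to a state by adding sufficiently small standard charts. We use three elementary facts.

**(S1)** The subgroup of $G$ fixing every member of a complete family is the braid group of its central disc. In particular, it is of type $F_\infty$.

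**(S2)** Suppose that the states $x=(e_i)$ and $x'=(e_i')$, listed in cyclic order, have the same word. Then the maps $e_i'e_i^{-1}$ define $d\in D$ with $\operatorname{ind}(d)=p(x')-p(x)$. To see this, pass simultaneously to descendants until all charts are standard. If the index is zero, these maps extend over the central discs to an element $g\in G$ with $ge_i=e_i'$.

**(S3)** *Expanding* a chart of type $a$ in a state replaces it by its children and increases $p$ by $\omega(a)$. Conversely, consecutive charts with word $\sigma(a)$ can be merged into a chart of type $a$ if $p\ge\omega(a)$.

Write $\mathcal D(x)$ for the forest formed by the charts of $x$ and their descendants. It differs from the set of standard charts by a finite set. Expanding $e\in x$ removes exactly $e$ from $\mathcal D(x)$. Distinct members of $\mathcal D(x)$ contain distinct sets of punctures.

## 3. Active ends

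The set $Z$ is $D$-invariant, since the index is invariant under conjugation.

**Lemma 3.1.** *Let $A$ be tame.*

*(a) An interval $I$ meets $Z$ if and only if $\operatorname{ind}(D_I)\ne0$.*

*(b) The group $G$ has finitely many orbits on $k$-tuples of gaps, for every $k$.*

*(c) If $Z$ is finite and nonempty, then (1) holds for unique rationals $c_\xi$, and they are nonzero.*

*Proof.* Let $P\subseteq P'$ be finite sets of gaps, with the convention $D_\varnothing=D$. There are finitely many orbits of tuples, so $D_P$ is a finite union of double cosets of $D_{P'}$. Therefore:

$(*)$ A homomorphism $D_P\to\mathbb Z$ that vanishes on $D_{P'}$ has finite image, and so vanishes.

(a) If $I$ meets $Z$, use a small cone around an active end. If it does not, compactness gives a tiling of $I$ by cones that support no element of nonzero index. Let $P$ consist of the gaps bounding $I$, and $P'$ of those bounding the tiles. Apply $(*)$ to the composite $D_P\to D_I\xrightarrow{\operatorname{ind}}\mathbb Z$.

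(b) The $D$-orbit of a tuple with underlying set $P'$ splits into $[\operatorname{ind}(D):\operatorname{ind}(D_{P'})]$ orbits of $Q$. This number is finite by $(*)$.

(c) Let $D_0$ be the pointwise stabiliser of $Z$. Suppose that $d\in D_0$ has $\chi_\xi(d)=0$ for all $\xi\in Z$. Then $d$ is the identity on small cones around the active ends, so it lies in the product of the groups $D_I$ of the complementary intervals. By (a), its index is zero. Hence the index factors through $(\chi_\xi):D_0\to\mathbb Z^Z$.

Choose disjoint cones $U_\xi\ni\xi$, and elements $d_\xi$ of nonzero index supported in $U_\xi$. Then $d_\xi\in D_0$, and $\chi_\eta(d_\xi)=0$ for $\eta\ne\xi$. It follows that $\chi_\xi(d_\xi)\ne0$ and that $c_\xi=\operatorname{ind}(d_\xi)/\chi_\xi(d_\xi)$. ∎

We keep the notation $U_\xi,d_\xi$. The cones $U_\xi$ may be chosen arbitrarily small. After inverting $d_\xi$ if necessary, we assume $\chi_\xi(d_\xi)>0$.

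## 4. Finite generation and the obstruction to $FP_2$

**Proof of Theorem A(4).** By (S2), $Q$-orbits of cones correspond to $G$-orbits of standard charts.

Suppose that $G$ has a finite symmetric generating set. Let $E$ be the finite set of standard charts that some generator sends to a nonstandard chart. Any standard chart $e$ is made nonstandard by a half twist inside it that moves its root puncture. Write this half twist as a word in the generators, and apply the letters successively to $e$. Just before the image first becomes nonstandard, it lies in $E$. Thus there are finitely many orbits of standard charts. The quotient $Q$ is also finitely generated.

Conversely, let $e_1,\dots,e_r$, of types $a_1,\dots,a_r$, represent the orbits of standard charts. Let $x_0$ be the state given by the smallest core. Let $H$ be generated by the following finitely many elements:

- lifts of generators of $Q$;
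- for each chart $e$ that belongs to $x_0$ or is a child of some $e_j$, one element taking a representative $e_k$ to $e$;
- the half twists along those edges of $A$ that meet the central disc of $x_0$ or one of the discs $e_j(\Delta_{a_j})$.

By induction on depth, every standard chart is $he_j$ for some $h\in H$ and some $j$. So $H$ contains the half twists along all edges of $A$. These generate $B_\infty$, and hence $H=G$. ∎

**Proof of Theorem A(1).** Assume that $G$ is $FP_2$. By the preceding proof there are finitely many orbits of standard charts, and hence finitely many types. There are also finitely many orbits of gaps, because all but finitely many gaps lie between consecutive children of a standard chart. It remains to bound the number of orbits of pairs.

Form the graph of states, with an edge labelled $e$ for each expansion of a chart $e$. This graph is connected. Since $G$ is finitely generated, it has a connected, $G$-invariant, cocompact subgraph $\Lambda_0$ such that every gap is visible at some vertex of $\Lambda_0$. Add all paths consisting of at most two expansions from a vertex of $\Lambda_0$. The resulting graph $\Lambda$ is still cocompact.

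Vertex stabilisers are finitely generated, by (S1). So in the exact sequence
$$0\to H_1(\Lambda)\to C_1(\Lambda)\to C_0(\Lambda)\to\mathbb Z\to0,$$
the $\mathbb ZG$-module $C_0$ is finitely presented and $C_1$ is finitely generated. As $\mathbb Z$ is $FP_2$, the module $H_1(\Lambda)$ is finitely generated.

For distinct cone charts $e_1,e_2$, define a 1-cochain $\alpha_{e_1,e_2}$ as follows. On an edge oriented as an expansion from $x$, its value is $1$ if the label is $e_2$ and $e_1\in\mathcal D(x)$, and $0$ otherwise.

This cochain vanishes on a closed path unless both $e_1$ and $e_2$ occur as labels on it. Indeed, if $e_1$ does not occur, the condition $e_1\in\mathcal D(x)$ is constant along the path, and the signed number of edges labelled $e_2$ is zero. It follows that
$$\mathcal E=\{(e_1,e_2):\alpha_{e_1,e_2}\text{ is nonzero on }H_1(\Lambda)\}$$
is a finite union of $G$-orbits.

The pairs of gaps visible at a common vertex of $\Lambda_0$ form finitely many orbits. Let $b_1,b_2$ be any other pair. It suffices to find $(e_1,e_2)\in\mathcal E$ such that $b_i$ lies between two consecutive children of $e_i$.

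Take a shortest path $x_0,\dots,x_m$ in $\Lambda_0$ from a vertex where $b_1$ is visible to one where $b_2$ is visible. Expansion never hides a gap. Hence $x_0$ is obtained from $x_1$ by expanding a chart $e_1$, and $x_m$ is obtained from $x_{m-1}$ by expanding a chart $e_2$. In particular $m\ge2$, and $b_i$ lies between consecutive children of $e_i$.

By minimality, only the first edge has label $e_1$, and only the last has label $e_2$. So both charts lie in $\mathcal D(x_j)$ for $1\le j\le m-1$. Each is a root of one of these forests, so neither is a descendant of the other. Thus they are disjoint.

Choose a child $e_i'$ of $e_i$. Let $g_i$ be the half twist along the edge, in the chart $e_i$, that joins the root punctures of $e_i$ and $e_i'$. Then $g_1$ and $g_2$ commute, and $g_i$ fixes $e_{3-i}$. Extend the path by expanding $e_1'$ at $x_0$ and $e_2'$ at $x_m$. This gives a path $\gamma$ in $\Lambda$ whose initial vertex is fixed by $g_1$ and whose terminal vertex is fixed by $g_2$. Therefore
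$$z=(1-g_1)(1-g_2)\gamma$$
is a cycle.

The chart $g_i^{-1}e_i$ differs from $e_i$ but contains the same punctures. So it does not lie in $\mathcal D(x_j)$ for $1\le j\le m-1$. The other vertices of $\gamma$ are expansions of these, so it lies in $\mathcal D(x)$ for no vertex $x$ of $\gamma$. Consequently $\alpha_{e_1,e_2}$ vanishes on $g_1\gamma$, $g_2\gamma$ and $g_1g_2\gamma$. Its value on $\gamma$ is $1$, contributed by the edge $x_{m-1}x_m$. Hence $\alpha_{e_1,e_2}(z)=1$, and $(e_1,e_2)\in\mathcal E$. ∎

## 5. Connectivity lemmas

Fix a disc with $p$ punctures. A *chain of length $q$* is an embedded arc that starts at a prescribed boundary point, otherwise lies in the interior, contains exactly $q$ punctures, and ends at the last of them. A chain of length $0$ is just the boundary point.

Given distinct boundary points $z_1,\dots,z_j$, define a simplicial complex $C_p(q_1,\dots,q_j)$. Its simplices are the isotopy classes of systems of disjoint chains, with at most one chain from each $z_i$, that chain having length $q_i$. We use the following result [GLU1, Theorem 1.4]:

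> If $p\ge2j$, then $C_p(1,\dots,1)$ is homotopy equivalent to a wedge of $(j-1)$-spheres.

**Lemma 5.1.** *If $p\ge j+\sum q_i$, then $C=C_p(q_1,\dots,q_j)$ is $(j-1)$-dimensional and $(j-2)$-connected.*

*Proof.* The dimension statement and the case $j=1$ are clear. If some $q_i=0$, then $C$ is a cone. If all $q_i=1$, use the quoted result. Otherwise assume $q_1\ge2$, and induct on $\sum q_i$.

Let $C'$ be the subcomplex that uses no chain from $z_1$. For each class $\alpha$ of chains of length one from $z_1$, let $C^\alpha$ be the union of the closed simplices containing a chain that begins with $\alpha$. Cutting along $\alpha$ identifies $C^\alpha$ with $C_{p-1}(q_1-1,q_2,\dots,q_j)$, which is $(j-2)$-connected by induction.

Distinct $C^\alpha$ meet only in $C'$, and $C^\alpha\cap C'$ is the link of $\alpha$ in $C_p(1,q_2,\dots,q_j)$. So coning off every $C^\alpha$ in $C$ gives a space homotopy equivalent to $C_p(1,q_2,\dots,q_j)$. This space is $(j-2)$-connected by induction. Up to homotopy, the coning attaches only cells of dimension at least $j$. Hence $C$ is $(j-2)$-connected. ∎

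A simplicial complex $\mathcal K$ is *$R$-grounded* by vertices $v_1,\dots,v_R$ if there are disjoint vertex sets $V_i\ni v_i$ with the following property. Whenever a simplex $\tau$ has fewer than $R$ vertices and misses $V_i$, the set $\tau\cup\{v_i\}$ is a simplex.

**Lemma 5.2.** *An $R$-grounded complex is $(R-2)$-connected. The link of a simplex with $j<R$ vertices is $(R-j)$-grounded.*

*Proof.* Add all simplices $\tau\cup\{v_i:i\in J\}$, where $\tau\in\mathcal K$ misses $V_i$ for every $i\in J$. This does not change the $(R-1)$-skeleton. In the enlarged complex, let $\mathcal K_i$ consist of the simplices that contain no vertex of $V_i\setminus\{v_i\}$. Every intersection of a nonempty collection of the $\mathcal K_i$ is a cone, so their union is contractible. This union contains the $(R-2)$-skeleton, which proves the first claim. For the second, use $R-j$ of the sets $V_i$ that the simplex misses. ∎

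Now give each vertex $v$ of $\mathcal K$ a *cost* $q_v\in\{0,\dots,B\}$ and a boundary point $z_v$, with distinct points for adjacent vertices. Define a complex $\widetilde{\mathcal K}$ as follows. A simplex is a simplex $\tau$ of $\mathcal K$ together with an isotopy class of disjoint chains, one of length $q_v$ from $z_v$ for each $v\in\tau$.

**Lemma 5.3.** *Let $\mathcal K$ be $R$-grounded by $v_1,\dots,v_R$. If $p\ge R(B+1)$, or if all the $v_i$ have cost zero, then $\widetilde{\mathcal K}$ is $(R-2)$-connected.*

*Proof.* In the second case, $\widetilde{\mathcal K}$ is itself $R$-grounded.

In the first case, consider the projection $\widetilde{\mathcal K}^{(R-1)}\to\mathcal K^{(R-1)}$. Call a complex $d$-spherical if it is $d$-dimensional and $(d-1)$-connected. By Lemma 5.2, the target is $(R-1)$-spherical, and the link of each $d$-simplex in it is $(R-d-2)$-spherical. By Lemma 5.1, the preimage of each closed $d$-simplex is $d$-spherical. These are the hypotheses of Quillen's fibre theorem [Q, Theorem 9.1], which shows that the source is $(R-1)$-spherical. ∎

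## 6. Stabilisers of gaps and charts

This section contains the main positive result.

**Proposition 6.1.** *Let $A$ be tame, and let $P$ be a finite nonempty set of gaps. Let $\mathcal F$ be a disjoint family of cone charts, possibly empty, each occupying one of the intervals cut out by $P$. Let $I_1,\dots,I_k$ be the remaining intervals, and suppose that exactly $M$ of them meet $Z$. Let $H\le G$ be the subgroup fixing every member of $P\cup\mathcal F$.*

*Then $H$ is of type $F_\infty$ if $M=0$, and of type $F_{M-1}$ otherwise.*

*Proof.* If $k=0$, use (S1). If $M=1$, there is nothing to prove. Put $R=M$ if $M\ge2$, and let $R\ge2$ be arbitrary if $M=0$. We show that $H$ is of type $F_{R-1}$.

Call a complete family *admissible* if it contains $\mathcal F$ and all gaps of $P$ are visible in it. An admissible state $x$ has words $w_1,\dots,w_k$ over $I_1,\dots,I_k$. Put $\ell(x)=\sum|w_j|$. By (S2), the words and $p(x)$ determine the $H$-orbit of $x$.

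**Step 1: a cube complex.** A *rule* is a relation $u\xrightarrow{m}u'$ with $(|u'|-|u|,m)\ne(0,0)$. Put $q=\max(0,-m)$ and $q'=\max(0,m)$. A common expansion gives an asymptotically rigid homeomorphism $S(u,q)\to S(u',q')$ that preserves the base. Fix one such homeomorphism. We regard $(u,q)$ and $(u',q')$ as two decompositions of a single surface, and call them the *sides* of the rule.

A *move* is a chart of this surface, labelled by the rule. Each side restricts a move to a sequence of consecutive cone charts.

Take a finite set of rules that includes the *basic* rules $a\xrightarrow{\omega(a)}\sigma(a)$. The other rules are chosen in Step 4. Define a cube complex $W$ as follows. A $j$-cube is an admissible complete family consisting of $j$ moves and some cone charts. Its facets are obtained by replacing one move with the cone charts of one of its two sides.

The vertices of $W$ are the admissible states. An element of $H$ that stabilises a cube fixes each member of the family, because it fixes a visible gap. So it fixes the cube pointwise. By (S1), cube stabilisers are braid groups.

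**Step 2: a contractible subcomplex.** Let $X\subseteq W$ be the $H$-invariant subcomplex that uses only basic rules. It contains all vertices. For a vertex $x$, let $X_x$ be the full subcomplex of $X$ on the vertices $y$ with $\mathcal D(y)\subseteq\mathcal D(x)$. These subcomplexes cover $X$.

The points of $X_x$ can be identified with the finitely supported functions $f:\mathcal D(x)\to[0,1]$ that vanish on $\mathcal F$ and equal $1$ at the parent of any non-root chart where $f>0$. The functions supported in the first $n+1$ generations deformation retract to those supported in the first $n$, by scaling down the last generation. So $X_x$ is contractible.

For any two vertices $x,x'$, the set $\mathcal D(x)\cap\mathcal D(x')$ is cofinite in $\mathcal D(x)$ and closed under taking children. It therefore equals $\mathcal D(y)$ for a vertex $y$, and $X_x\cap X_{x'}=X_y$. By the nerve theorem, $X$ is contractible.

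**Step 3: descending links.** Let $B$ bound $|u|$, $|u'|$ and $|m|$ for all our rules, and put $C=R(B+1)$. Choose $\lambda>B$ and $p_0>C+RB$ so that $1,\lambda,p_0$ are linearly independent over $\mathbb Q$. Define
$$h(\ell,p)=\lambda\ell+|p-p_0|.$$
This function is convex, and it is injective on $\mathbb Z^2$. It gives an $H$-invariant height on the vertices of $W$. The full subcomplex $W_{\le s}$ on the vertices of height at most $s$ is cocompact.

Every cube has a unique highest corner. Indeed, two highest corners would have the same value $y=(\ell,p)$. Flipping a coordinate in which they differ would give corners with values $y+\epsilon$ and $y-\epsilon$, where $\epsilon\ne0$. Both would be strictly lower, contradicting convexity.

The *descending link* of $x$ is the part of its link given by the cubes whose highest corner is $x$. Passing from one height to the next attaches cones over descending links. So it follows that $(W,W_{\le s})$ is $(R-1)$-connected, provided that all descending links above height $s$ are $(R-2)$-connected.

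A *site* $v$ at $x$ consists of a rule, a side $(u,q)$ of that rule, and an occurrence of $u$ as a subword of some $w_j$. Its cost is $q$. Let $\epsilon(v)\in\mathbb Z^2$ be the change in $(\ell,p)$ on passing to the other side. Two sites *overlap* if their occurrences share a letter.

To extend the charts of the occurrence to a move, one must embed the disc of $S(u,q)$ in the central disc of $x$. The former disc is a regular neighbourhood of the boundary segment spanned by $u$ together with a fixed chain of length $q$ starting on that segment. Extensions therefore correspond to isotopy classes of chains of length $q$ in the central disc. For non-overlapping sites, disjoint extensions correspond to disjoint chains.

Thus the descending link of $x$ is the complex $\widetilde{\mathcal K}$ of Section 5, for the following complex $\mathcal K$. Put $y=(\ell(x),p(x))$. A simplex of $\mathcal K$ is a set $\tau$ of pairwise non-overlapping sites such that
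$$h\Big(y+\sum_{v\in\tau'}\epsilon(v)\Big)<h(y)\quad\text{for every nonempty }\tau'\subseteq\tau.$$

It suffices to find sites $v_1,\dots,v_R$ at $x$ with three properties:

- **(G1)** No site overlaps two of them.
- **(G2)** We have $h(y'+\epsilon(v_i))<h(y')$ whenever $y'-y$ is a sum of fewer than $R$ vectors $\epsilon(v)$.
- **(G3)** Either $p(x)\ge C$, or all the $v_i$ have cost zero.

Indeed, (G1) and (G2) show that $\mathcal K$ is $R$-grounded, with $V_i$ the set of vertices overlapping $v_i$. Then (G3) and Lemma 5.3 show that the descending link is $(R-2)$-connected.

Call a site *shortening* if it decreases $\ell$. A shortening site always satisfies (G2), because $\lambda>B$. Also, any sufficiently large collection of pairwise non-overlapping sites contains $R$ sites that satisfy (G1).

**Step 4: choice of rules.** We choose the rules so that suitable sites exist at every sufficiently high vertex.

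*Case $M\ge2$.* By tameness, there is $L$ such that every legal word is equivalent to a word of length less than $L$. Add one shortening rule for each legal word of length $L$. Also add one *pumping rule* $a\xrightarrow{m}a$, with $m>0$, for each letter $a$ that admits one.

Suppose that $|p(x)-p_0|>RB$. In each of the $R$ intervals meeting $Z$, choose a chart of $x$ that contains an active end. By (2) and Lemma 3.1(a), its type has a pumping rule. Take the site of that rule which moves $p$ towards $p_0$.

These sites lie in different intervals, which gives (G1). Each step changes $p$ by at most $B$, which gives (G2). If $p(x)>p_0$, then $p(x)\ge C$. If $p(x)<p_0$, the sites increase $p$ and so have cost zero. This gives (G3).

Now suppose that $|p(x)-p_0|\le RB$. Then $p(x)\ge C$. If $x$ is high enough, then $\ell(x)$ is large, and we choose $R$ well-separated shortening sites.

*Case $M=0$.* Call a legal word $u$ *inert* if $u\xrightarrow{m}u$ holds only for $m=0$. Inert words are closed under equivalence and under taking subwords. The words $w_j$ are inert, by (2) and Lemma 3.1(a).

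Choose a representative $\bar u$ in each class of inert words. Define $\nu(u)$ to be the unique integer with $\bar u\xrightarrow{\nu(u)}u$. If $uu'$ is inert, then
$$\nu(uu')=\nu(u)+\nu(u')+\nu(\bar u\,\bar u').$$
There are finitely many classes, so the last term is bounded in absolute value by an integer $\kappa$. Moreover, $p(x)-\sum_j\nu(w_j)$ is unchanged by expansions, so it is independent of $x$. In particular, high vertices have large $\ell$.

Expansion increases $\nu$. Hence we can choose in each class a word $u^*$ with $\nu(u^*)\ge\kappa$. Let $L$ exceed the lengths of all these words. For each inert word $u$ of length $L$, add the shortening rule
$$u\xrightarrow{\ \nu(u^*)-\nu(u)\ }u^*.$$
Its shortening sites have cost zero when $\nu(u)\le\kappa$.

If $p(x)\ge C$ and $\ell(x)$ is large, choose any $R$ well-separated shortening sites. If $p(x)<C$, cut each $w_j$ into blocks of length $L$ and a shorter remainder. There is a constant $\kappa'$, independent of $x$, such that
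$$C>p(x)\ge\sum_{\text{blocks }u}\big(\nu(u)-\kappa\big)-\kappa'.$$
The summands are uniformly bounded, and each block with $\nu(u)>\kappa$ contributes at least $1$. So the number of blocks with $\nu(u)\le\kappa$ tends to infinity with $\ell(x)$. For high $x$, we can therefore choose $R$ well-separated shortening sites of cost zero.

**Step 5: conclusion.** Put $n=R-1$. We have found a cocompact subcomplex $W_0=W_{\le s}$ such that $(W,W_0)$ is $n$-connected. Consider the Borel constructions
$$E_0=EH\times_HW_0\ \subseteq\ E=EH\times_HW.$$
This pair is also $n$-connected. The cell stabilisers are of type $F_\infty$, so $E_0$ is homotopy equivalent to a complex with finite skeleta [Ge, §6.1]. The invariant contractible subcomplex $X$ gives a homotopy section of $E\to BH$.

Thus $H$ is a retract of $\pi_1E$. So $H$ is finitely generated, and it is finitely presented if $n\ge2$. Furthermore, for $i\le n$ and every $H$-module $V$, the natural map
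$$H^i(H;V)\to H^i(E;V)\to H^i(E_0;V)$$
is injective. The last functor commutes with direct limits. Hence $\varinjlim V_\alpha=0$ implies $\varinjlim H^i(H;V_\alpha)=0$ for all $i\le n$. This is the Bieri–Eckmann criterion for type $FP_n$ [Bi, Theorem 1.3]. Therefore $H$ is of type $F_n$. ∎

## 7. Proof of Theorem A(2) and A(3)

Throughout this section, $A$ is tame.

### 7.1 The lower bound

Let $M$ be an integer with $1\le M\le|Z|$. Choose a tuple of gaps cutting out at least $M$ intervals that meet $Z$, and let $\Omega$ be its $G$-orbit. The semisimplicial complex with set of $j$-simplices $\Omega^{j+1}$ is contractible. By Lemma 3.1(b), it has finitely many orbits of cells in each dimension. By Proposition 6.1 with $\mathcal F=\varnothing$, all its cell stabilisers are of type $F_{M-1}$. Hence $G$ is of type $F_{M-1}$ [Ge, Theorem 7.3.1].

This proves the positive assertion of (2), and it proves (3) when $Z$ is infinite. If $Z=\varnothing$, apply the same argument to any nonempty tuple. The stabilisers are then of type $F_\infty$, and so is $G$.

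From now on $Z=\{\xi_1,\dots,\xi_N\}$ is finite and nonempty. Let $G_0$ be its pointwise stabiliser, which has finite index in $G$. We write $\chi_i,c_i,U_i,d_i$ for the objects of Section 3.

### 7.2 Mixed signs

If both signs occur, there are positive integers $m_i$ such that $\prod d_i^{m_i}$ has index zero. Lift this element to $t\in G_0$. Then $\chi_i(t)>0$ for all $i$.

Choose disjoint standard charts $e_i\ni\xi_i$ so deep that each $te_i$ is a proper descendant of $e_i$. Their common stabiliser $H$ is of type $F_\infty$, by the case $M=0$ of Proposition 6.1. We have $H\le tHt^{-1}$, and
$$\bigcup_{j\ge0}t^jHt^{-j}=\ker\big((\chi_i):G_0\to\mathbb Z^N\big).$$
So $\langle H,t\rangle$ is an ascending HNN extension of $H$, and is of type $F_\infty$. It is normal in $G_0$, with finitely generated abelian quotient. Hence $G_0$ and $G$ are of type $F_\infty$. This completes the proof of (3).

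### 7.3 Equal signs

Assume that all the $c_i$ have the same sign. We show that $G_0$ is not $FP_N$.

Let $T_i$ be the graph whose vertices are the cone charts containing $\xi_i$, each joined to its unique child containing $\xi_i$. Following children always leads to the ray of standard charts containing $\xi_i$. So $T_i$ is a tree. The depth of standard charts extends to a function $\delta_i$ on $T_i$ that increases by one from parent to child. It satisfies $\delta_i(ge)=\delta_i(e)+\chi_i(g)$ for $g\in G_0$.

Let $Y\subseteq T_1\times\dots\times T_N$ be the full subcomplex on the disjoint tuples. It has dimension $N$. Flowing towards children in all coordinates preserves $Y$, and carries any compact subset into a product of standard rays contained in $Y$. So $Y$ is contractible. The stabiliser in $G_0$ of a cube is the stabiliser of its vertex of least depth. It is of type $F_\infty$, by the case $M=0$ of Proposition 6.1.

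By (1), the function
$$\beta(e_1,\dots,e_N)=\sum|c_i|\,\delta_i(e_i)$$
is $G_0$-invariant. Let $Y_k$ be the full subcomplex on the vertices with $|\beta|\le k$.

*Each $Y_k$ is cocompact.* For a vertex, record the types of its charts, the classes of its complementary intervals (which may be empty), and the value of $\beta$. Only finitely many records occur in $Y_k$. Two vertices $(e_i)$ and $(e_i')$ with the same record can be completed to states with the same word. The element $d$ given by (S2) fixes each $\xi_i$, because $\xi_i$ is the only active end in $e_i$ and in $e_i'$. Also $\chi_i(d)=\delta_i(e_i')-\delta_i(e_i)$. By (1), $d$ has index zero, so the two vertices are in the same $G_0$-orbit. Finally, a cube is determined by its vertex of least depth and a set of coordinates.

**Case 1: $Z=\partial A$.** The vertices of $Y$ are then states, so the cell stabilisers are braid groups.

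Suppose that $G_0$ is $FP_N$. Take a projective resolution $P_*\to\mathbb Z$ that is finitely generated through degree $N$, and an augmentation-preserving chain map $P_*\to C_*(Y)$. Since $\dim Y=N$, its image lies in some $C_*(Y_k)$. Consequently the map
$$H^*(G_0;V)\to H^*_{G_0}(Y_k;V)$$
to equivariant cohomology is split injective for every module $V$.

Braid groups have finite cohomological dimension, and $Y_k$ is cocompact. So the target vanishes above a degree independent of $V$. Thus $G_0$ has finite cohomological dimension. This is impossible, because $B_\infty\le G_0$ contains free abelian groups of every rank.

**Case 2: $Z\ne\partial A$.** Choose the cones $U_i$ so that their union misses an end.

We first show that $Y$ has vertices $(f_i)$ with all depths $\delta_i(f_i)$ arbitrarily negative. For $r>0$, the element $d_i^{-r}$ carries some tiling $\mathcal T_i$ of $U_i$ to a tiling $\mathcal T_i'$ of $U_i$ with the same word. Complete $\bigcup\mathcal T_i'$ to a standard state. Expanding outside the $U_i$ supplies as many central punctures as we wish. By (S3), we can then undo on each $\mathcal T_i'$ the sequence of expansions that leads from $U_i$ to $\mathcal T_i$. This gives disjoint charts $f_i$. Near its ends, $f_i$ is the standard chart of $U_i$ followed by $d_i^{-r}$. Hence $\delta_i(f_i)\to-\infty$ as $r\to\infty$.

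Put $c=\sum|c_i|$ and fix $m\ge1$. Take a vertex $(f_i)$ as above, with $r$ large. Inside $f_i$, consider the descendants containing $\xi_i$. Let $g_i$ be the half twist along the edge joining the root punctures of those of depths $m-2$ and $m-1$. It moves the descendant of depth $m-1$ and fixes the one of depth $m$. So the geodesic $J_i\subset T_i$ from $f_i$ to $g_if_i$ has maximal depth $m$.

All charts of $J_i$ lie in the image of $f_i$. Hence the box $J=\prod J_i$ lies in $Y$. It contains a vertex with $\beta=mc$. If $r$ is large enough, then $\beta<0$ on all of $\partial J$.

Let $\theta$ be the sum of those coherently oriented $N$-cubes of $J$ on which $\beta\ge0$. Every cell in $\partial\theta$ is also a face of a cube of $J$ that has a vertex with $\beta<0$. So $\partial\theta$ is a reduced $(N-1)$-cycle in $Y_c$. Since $Y$ is contractible and $N$-dimensional, $\theta$ is the only $N$-chain with this boundary. Its support reaches $\beta=mc$. Thus $\partial\theta$ does not bound in $Y_k$ for $c\le k<mc$.

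As $m$ is arbitrary, the map $\widetilde H_{N-1}(Y_c)\to\widetilde H_{N-1}(Y_k)$ is nonzero for every $k\ge c$. If $G_0$ were $FP_N$, Brown's criterion [Br, Theorem 2.2] would make this map zero for some $k$. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

The group $\mathfrak{mod}_a(A)$ is an extension of $Q$ by the group of finitary permutations of the vertices. Redefine a chart as an injection from the punctures of $S(u,q)$ to the vertices of $A$. It must map all but finitely many cones isomorphically onto cones, and map the ends, in order, onto an interval. Call charts disjoint if their images are disjoint, and replace the central disc by the finite set of uncovered vertices. A gap is visible in a complete family if it bounds the interval of one of its charts.

Facts (S1)–(S3) then hold with finite symmetric groups in place of braid groups. Sections 3–7 apply with three changes.

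1. Half twists become transpositions. The transpositions along the edges of $A$ generate the finitary symmetric group.
2. Chains become ordered tuples of distinct punctures, and cutting along a chain of length one becomes deleting its puncture. In Lemma 5.1, $C_p(1,\dots,1)$ becomes the $j\times p$ chessboard complex. It is $(j-2)$-connected for $p\ge2j-1$ [BLVZ].
3. In Case 1 of §7.3, the cell stabilisers of $Y_k$ are finite of bounded order. Restrict the chain map to a finitary cyclic subgroup of larger prime order. This subgroup acts freely on $Y_k$, so the same injection makes its cohomology vanish above degree $N$. This is impossible for a nontrivial finite cyclic group. ∎

## 9. Examples and proof of Corollary C

**The trees of [GLU1].** The tree $A_{n,m}$ has one type $a$, with $\sigma(a)=a^n$. For $n\ge2$ there are $n-1$ classes of words, so the tree is tame. The size of a core is determined by the number of its complementary cones, so the index vanishes and $Z=\varnothing$. For $n=1$, the tree is tame and has $m$ active ends, each with $c_\xi=1$.

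**Both signs.** Consider three types with
$$\sigma(r)=r,\qquad\sigma(s)=saa,\qquad\sigma(a)=aa,$$
and no finite branches. Let $A(i,j)$ consist of a root carrying $i$ cones of type $r$ and $j$ cones of type $s$, where $i+j\ge1$. It is tame, since all words $a^k$ are equivalent.

Each of these $i+j$ cones has a *spine*, the ray of vertices of type $r$ or $s$. Suppose that a core $K$ contains $\delta_\xi$ vertices of the spine leading to $\xi$, and has $k$ complementary cones of type $a$. Then it contains $k-2\sum_{s\text{-spines}}\delta_\xi$ vertices of type $a$. Hence
$$|K|=1+k+\sum_{r\text{-spines}}\delta_\xi-\sum_{s\text{-spines}}\delta_\xi.$$
Both $r\xrightarrow{1}r$ and $s\xrightarrow{1}s$ hold. For the latter, note that $saa$ expands to $saaaa$ with weight $1$ and also with weight $2$. So the active ends are exactly the spine ends, with coefficients $+1$ for type $r$ and $-1$ for type $s$.

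Therefore $\mathfrak{mod}(A(i,j))$ is of type $F_\infty$ if $ij>0$. Otherwise it is of type $F_{i+j-1}$ but not $FP_{i+j}$. The ends of $A(0,j)$ form a Cantor set, so these trees realise every finite finiteness length. Attaching a single ray at the root makes the group $F_\infty$.

**Proof of Corollary C.** The group $\Gamma$ acts freely on oriented edges. It is virtually a nonabelian free group, and it has no finite orbit in the Cantor set $\partial A$. Since $\Gamma\le D$, the set $Z$ is empty or infinite. There are finitely many cone types. By Theorem A, it remains to show that $D$ has finitely many orbits on pairs of gaps exactly when $\Gamma/\Pi$ is finite.

*Necessity.* There are finitely many $\Gamma$-orbits of oriented edges, and they are distinguished by their planar neighbourhoods of some fixed radius. Every cone contains such a neighbourhood of one of its edges. A planar isomorphism is determined by the image of one oriented edge. Hence every isomorphism between cones extends to an element of $\Gamma$.

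So each element of $D$ is given piecewise by elements of $\Gamma$. Adjacent pieces agree on their common gap, and therefore agree modulo $\Pi$. This defines a surjective homomorphism $D\to\Gamma/\Pi$ that kills the stabiliser of each gap. If there are finitely many orbits of pairs, such a stabiliser has finitely many double cosets. Then $\Gamma/\Pi$ is finite.

*Sufficiency.* Assume that $\Gamma/\Pi$ is finite. Unwrap the cyclically ordered set of gaps to a linearly ordered set, with deck translation $\zeta$. Let $\widetilde\Gamma$ be the group of all lifts of elements of $\Gamma$. For lifted gaps $y<x$, let $[y,x]$ be the class of the word of a tiling from $y$ to $x$. These classes are $\widetilde\Gamma$-invariant and multiply under concatenation.

The stabiliser of a gap is infinite cyclic and translates along that gap. For a lifted gap $b$, let $\pi_b$ be the lift of a generator that fixes every $\zeta^kb$ and moves all other points upwards. Its iterates move each point of $(\zeta^{-1}b,b)$ past any given $y<b$.

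We claim that $[y,\pi_bx]=[y,x]$ whenever $y<x$. We may assume that $\pi_bx\ne x$. After translating $b$ by a power of $\zeta$, we may also assume that $\zeta^{-1}x<b<x$. Invariance gives
$$[b,x]\,[x,\pi_bx]=[b,\pi_bx]=[b,x].$$
A power of $\pi_x$ moves $b$ to a point $b'\in(y,x)$, so $[y,x]=[y,b']\,[b,x]$. Multiplying on the right by $[x,\pi_bx]$ proves the claim.

Let $\widetilde\Pi$ be generated by the $\pi_b$. This generating set is invariant under conjugation. So every element of $\widetilde\Pi$ has the form $\alpha_1^{-1}\alpha_2$, where $\alpha_1,\alpha_2$ are positive products of generators. By the claim, $[y,x]$ depends only on $y$ and the orbit $\widetilde\Pi x$. There are finitely many $\widetilde\Gamma$-orbits of lifted gaps. It therefore suffices to show that $\widetilde\Gamma/\widetilde\Pi$ is finite.

This group is a central extension of the finite group $\Gamma/\Pi$ by the image of $\langle\zeta\rangle$. If it were infinite, the transfer would give a homomorphism $\phi:\widetilde\Gamma\to\mathbb Z$ with $\phi(\widetilde\Pi)=0$ and $\phi(\zeta)\ne0$.

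Forget the punctures, and let $\Sigma$ be the quotient of $S$ by a torsion-free subgroup of finite index in $\Gamma$. This is a compact surface with boundary, and $\chi(\Sigma)<0$. The relative Euler number of a hyperbolic structure on $\Sigma$ is $\pm\chi(\Sigma)$ [Go, §3]. This means that the standard generators of $\pi_1\Sigma$ have lifts satisfying
$$\prod_i[\tilde a_i,\tilde b_i]\prod_j\tilde c_j=\zeta^{\pm\chi(\Sigma)},$$
where the brackets are commutators and the $\tilde c_j$ are the lifts of the boundary elements that have fixed points. The $\tilde c_j$ lie in $\widetilde\Pi$. Applying $\phi$ gives a contradiction. ∎

**Dependence on the embedding.** Attach $0,1,2,3$ leaves to the four vertices of the complete graph $K_4$, and let $A$ be the universal cover. A cellular embedding of this graph in the sphere or in the torus gives $A$ a planar structure. The four vertices have distinct valences, so $\Gamma$ is the deck group. Hence $\Gamma/\Pi$ is the fundamental group of the sphere or of the torus, respectively. By Corollary C, $\mathfrak{mod}(A)$ is of type $F_\infty$ for the first structure and is not finitely presented for the second.

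## References

[ABFPW] J. Aramayona, K.-U. Bux, J. Flechsig, N. Petrosyan, X. Wu, *Asymptotic mapping class groups of Cantor manifolds and their finiteness properties*, Rev. Mat. Iberoam. 40 (2024).

[ABKL] J. Aramayona, K.-U. Bux, H. Kim, C. Leininger, *Surface Houghton groups*, Math. Ann. 389 (2024).

[BF] J. Belk, B. Forrest, *Rearrangement groups of fractals*, Trans. Amer. Math. Soc. 372 (2019).

[Bi] R. Bieri, *Homological dimension of discrete groups*, 2nd ed., Queen Mary College Mathematical Notes, 1981.

[BGK] R. Bieri, R. Geoghegan, D. Kochloukova, *The Sigma invariants of Thompson's group F*, Groups Geom. Dyn. 4 (2010).

[BLVZ] A. Björner, L. Lovász, S. Vrećica, R. Živaljević, *Chessboard complexes and matching complexes*, J. London Math. Soc. 49 (1994).

[Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987).

[C] Y. Cornulier, *Finitely presented wreath products and double coset decompositions*, Geom. Dedicata 122 (2006).

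[De] F. Degenhardt, *Endlichkeitseigenschaften gewisser Gruppen von Zöpfen unendlicher Ordnung*, thesis, Frankfurt, 2000.

[FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[Fa] D. Farley, *Finiteness and CAT(0) properties of diagram groups*, Topology 42 (2003).

[FK] L. Funar, C. Kapoudjian, *The braided Ptolemy–Thompson group is finitely presented*, Geom. Topol. 12 (2008).

[GLU1] A. Genevois, A. Lonjou, C. Urech, *Asymptotically rigid mapping class groups I: Finiteness properties of braided Thompson's and Houghton's groups*, Geom. Topol. 26 (2022). Numbering follows arXiv:2010.07225.

[GLU2] A. Genevois, A. Lonjou, C. Urech, *Asymptotically rigid mapping class groups II: Strand diagrams and nonpositive curvature*, arXiv:2110.06721.

[GLU3] A. Genevois, A. Lonjou, C. Urech, *Asymptotically rigid mapping class groups III: Presentations and isomorphisms*, arXiv:2510.11336.

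[Ge] R. Geoghegan, *Topological methods in group theory*, Springer, 2008.

[Gol] G. Golan, *Finiteness properties of closed subgroups of Thompson's group F*, arXiv:2609.14702.

[Go] W. Goldman, *Topological components of spaces of representations*, Invent. Math. 93 (1988).

[GS] V. Guba, M. Sapir, *Diagram groups and directed 2-complexes: homotopy and homology*, J. Pure Appl. Algebra 205 (2006).

[HKUW] T. Hill, S. Kwak, B. Udall, J. West, *Asymptotically rigid mapping class groups of infinite graphs*, arXiv:2508.21264.

[Q] D. Quillen, *Homotopy properties of the poset of nontrivial p-subgroups of a group*, Adv. Math. 28 (1978).
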